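\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Fibrewise maps and simple homotopy types]{Fibrewise maps and simple homotopy types of $h$-cobordant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57Q10; Secondary 55P10, 57R80.}
\keywords{Whitehead torsion, $h$-cobordism, homotopy automorphism.}

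\begin{abstract}
Nagy, Nicholson and Powell determined, for $n=9$ and $n\ge 11$, which fundamental groups and orientation characters admit $h$-cobordant $n$-manifolds of different simple homotopy types. We give a short proof of their theorem, valid for all $n\ge 7$. The main step is to write a homotopy automorphism of a suitable product $K\times S^j$ as a composite of two fibrewise maps. One is simple because $S^j$ is simply connected, and the other because $\chi(S^j)=0$.
\end{abstract}

\maketitle

\section{Introduction}

A homotopy equivalence $f\colon X\to Y$ of finite complexes is \emph{simple} when its Whitehead torsion $\tau(f)\in\Wh(\pi_1(Y))$ is zero. An $h$-cobordism determines a homotopy equivalence between its two ends, whose torsion is given by a classical formula. If this torsion is nonzero, the ends may nevertheless be simple homotopy equivalent by some other map. Nagy, Nicholson and Powell \cite{NNP24} showed that in high dimensions the manifolds can be chosen to exclude this, whatever the fundamental group. We give a simpler proof of their result. Manifolds are smooth and connected, and are closed unless they are cobordisms.

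For a group $G$ and a homomorphism $w\colon G\to\{\pm1\}$, let $x\mapsto\ol{x}$ be the involution on $\Wh(G)$ given by conjugate transposition with respect to $g\mapsto w(g)g^{-1}$. Put
\[
\I_n(G,w):=\{x-(-1)^n\ol{x}\mid x\in\Wh(G)\}.
\]

\begin{thmx}\label{thm:main}
Fix $n\ge 7$, a finitely presented group $G$ and a homomorphism $w\colon G\to\{\pm1\}$. The following are equivalent.
\begin{enumerate}
\item There exist $h$-cobordant $n$-manifolds, with fundamental group $G$ and orientation character $w$, which are not simple homotopy equivalent.
\item $\I_n(G,w)\ne0$.
\end{enumerate}
\end{thmx}

For $n=9$ and $n\ge11$ this is \cite[Theorem A]{NNP24}. Nicholson \cite[Corollary 2.4]{Ni26} added the case where $n=10$, $G$ is infinite and $w$ is trivial. To our knowledge the general statement is new for $n=7,8,10$. We do not decide the cases $n=5,6$.

There are finite groups for which the involution on $\Wh(G)$, with $w$ trivial, is not the identity \cite[Example 8.11]{Ol88}. They give the following extension of \cite[Corollary 1.2]{NNP24}, which required $n\ge12$.

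\begin{corollary}
In every even dimension $n\ge8$, there are $h$-cobordant orientable manifolds with finite fundamental group and different simple homotopy types.
\end{corollary}

\subsection{Homotopy automorphisms of products}

The difficulty in Theorem~\ref{thm:main} is to find a manifold, with prescribed $(G,w)$, all of whose homotopy automorphisms are simple. Following \cite{NNP24}, we use a product with an odd-dimensional sphere. Write $b_r$ for the $r$th Betti number.

\begin{thmx}\label{thm:product}
Let $K$ be a finite connected simplicial complex and let $j\ge3$ be odd. Suppose that $\dim K<j$ or that $b_2(K)>b_{j+2}(K)$. Then every homotopy automorphism of $K\times S^j$ is simple.
\end{thmx}

The proof imitates the factorisation of an invertible $2\times2$ matrix into two triangular matrices, which is possible as soon as one diagonal entry is a unit. For a homotopy automorphism $f$ of $K\times S^j$, the relevant entry is a map $S^j\to S^j$, and either hypothesis forces it to have degree $\pm1$. We obtain $f\simeq g\circ h$, where $h$ preserves the coordinate in $K$ and $g$ preserves the coordinate in $S^j$. The torsion of such a fibrewise map is the Euler characteristic of the base times the torsion on a fibre. For $h$ the torsion on a fibre vanishes, and for $g$ the Euler characteristic does.

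\subsection{Relation to earlier work}

In \cite{NNP24}, Theorem~\ref{thm:product} is obtained for manifolds $K$ with $\dim K<j$, from a formula for the torsion of a homotopy equivalence between generalised doubles. That formula rests on Wall's theory of thickenings, a torsion invariant of polarised manifolds, and a Morse-theoretic comparison of this invariant with Poincar\'e duality. It has other consequences, for instance for nontrivial sphere bundles, which we do not reprove.

The shortest earlier argument that we know is Nicholson's \cite[Proposition 2.3]{Ni26}. It treats orientable manifolds $K$ with $\dim K\le j$, where $\pi_1(K)$ must be infinite in the case of equality. He puts the chain map on universal covers into block triangular form and shows that both diagonal blocks are equivalences. He then compares their torsions by two uses of simple Poincar\'e duality, one on $K\times S^j$ and one on $K$. Our proof of Theorem~\ref{thm:product} needs neither a chain-level calculation nor duality, and uses only the formal rules for torsion in Proposition~\ref{prop:rules}. Accordingly $K$ need not be a manifold, orientations play no part, and the sphere may be the smaller factor.

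Both of our ingredients have a history. Factorisations of homotopy automorphisms of products appear in work of Levine \cite{Le69}, Pave\v{s}i\'c \cite{Pa99} and Belegradek--Kwasik--Schultz \cite[Section 5]{BKS}. The torsion of a fibre homotopy equivalence was computed by Anderson \cite{An74}; see also \cite[Section 3]{FLS}. We prove the cases we need. Closest in spirit is \cite[Section 6]{NNP23}, where the homotopy automorphisms of $S^1\times L$, for $L$ a lens space, are shown to be simple by checking generators, which are product maps or fibrewise maps. What we add is the observation that a single degree condition makes this kind of argument work for an arbitrary $K$, together with a cup product criterion for that condition. The deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:product} follows \cite{NNP23,NNP24}.

\subsection*{Organisation of the paper}

Section~\ref{s:torsion} states the classical facts about torsion that we use. Section~\ref{s:fibre} treats fibrewise maps. Theorem~\ref{thm:product} is proved in Section~\ref{s:products}, and Theorem~\ref{thm:main} in Section~\ref{s:application}.

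\section{Whitehead torsion}\label{s:torsion}

For a finite CW complex $X$, let $\Wh(X)$ be the direct sum of the Whitehead groups of the fundamental groups of its components. This is a functor, homotopic maps induce the same homomorphism, and $\Wh(X)=0$ if $X$ is simply connected. Torsion does not depend on the choice of cell structures \cite{Ch74}.

\begin{proposition}[{\cite[\S\S22--23]{Co73}}]\label{prop:rules}
The following hold for finite CW complexes.
\begin{enumerate}
\item The torsion of a homotopy equivalence depends only on its homotopy class.
\item For composable homotopy equivalences, $\tau(g\circ f)=\tau(g)+g_*\tau(f)$.
\item Let $X$ be the union of subcomplexes $X_1$ and $X_2$, let $X_0=X_1\cap X_2$, and let $\iota_r\colon X_r\to X$ be the inclusions. If $f\colon X\to X$ restricts to homotopy equivalences $f_r\colon X_r\to X_r$ for $r=0,1,2$, then $f$ is a homotopy equivalence and
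\[
\tau(f)=(\iota_1)_*\tau(f_1)+(\iota_2)_*\tau(f_2)-(\iota_0)_*\tau(f_0).
\]
\item If $f$ is a simple homotopy equivalence, then so is $f\times\Id_F$ for every $F$.
\end{enumerate}
\end{proposition}

To pass from Theorem~\ref{thm:product} to Theorem~\ref{thm:main} we need, as the earlier proofs do, the duality and realisation theorems for $h$-cobordisms. Given an $h$-cobordism $(W;M,N)$, we identify the three fundamental groups by the inclusions $\iota_M\colon M\to W$ and $\iota_N\colon N\to W$. This also identifies the orientation characters.

\begin{proposition}[{\cite[\S\S10--11]{Mi66}, \cite[Chapters 1--2]{Lu02}}]\label{prop:hcob}
Let $M$ be an $n$-manifold with fundamental group $G$ and orientation character $w$, and let $x\in\Wh(G)$.
\begin{enumerate}
\item If $(W;M,N)$ is an $h$-cobordism with $\tau(\iota_M)=x$, then $\tau(\iota_N)=(-1)^n\ol{x}$.
\item If $n\ge5$, then there is an $h$-cobordism $(W;M,N)$ with $\tau(\iota_M)=x$.
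\end{enumerate}
\end{proposition}

The homotopy equivalence $e_W\colon N\to M$ induced by $W$ is defined by $\iota_M\circ e_W\simeq\iota_N$. The composition formula therefore gives
\begin{equation}\label{eq:ends}
\tau(e_W)=-\bigl(x-(-1)^n\ol{x}\bigr)\in\I_n(G,w),\qquad\text{where } x=\tau(\iota_M).
\end{equation}

\section{Fibrewise maps}\label{s:fibre}

We say that $g\colon B\times F\to B\times F$ is a \emph{map over $B$} if it has the form $g(b,z)=(b,g_b(z))$. For $b\in B$, let $i_b\colon F\to B\times F$ be the inclusion $z\mapsto(b,z)$. The next lemma is a special case of the known formula for fibre homotopy equivalences.

\begin{lemma}\label{lem:fibre}
Let $B$ and $F$ be finite connected simplicial complexes, and let $g\colon B\times F\to B\times F$ be a map over $B$. If $g_b$ is a homotopy equivalence for some $b\in B$, then $g$ is a homotopy equivalence and
\[
\tau(g)=\chi(B)\cdot(i_b)_*\tau(g_b).
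\]
\end{lemma}

\begin{proof}
As $B$ is connected, the homotopy classes of $g_b$ and $i_b$ are independent of $b$. Hence so is $t:=(i_b)_*\tau(g_b)$. For a subcomplex $A\subseteq B$, let $g_A\colon A\times F\to A\times F$ be the restriction of $g$. We show, by induction on the number of simplices of $A$, that $g_A$ is a homotopy equivalence whose torsion maps to $\chi(A)t$ in $\Wh(B\times F)$. This is clear if $A$ is empty.

Suppose that $A$ is a closed simplex, and let $b$ be one of its vertices. The inclusion $\iota\colon F\to A\times F$ at $b$ is a simple homotopy equivalence by Proposition~\ref{prop:rules}(d), and $g_A\circ\iota=\iota\circ g_b$. So $g_A$ is a homotopy equivalence, and $\tau(g_A)=\iota_*\tau(g_b)$ by Proposition~\ref{prop:rules}(b). This maps to $t=\chi(A)t$.

Any other $A$ is a union of two proper subcomplexes $A_1$ and $A_2$. By induction and Proposition~\ref{prop:rules}(c), $g_A$ is a homotopy equivalence whose torsion maps to
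\[
\bigl(\chi(A_1)+\chi(A_2)-\chi(A_1\cap A_2)\bigr)t=\chi(A)t.\qedhere
\]
\end{proof}

\section{The Whitehead torsion of homotopy automorphisms of products}\label{s:products}

Let $K$ and $j$ be as in Theorem~\ref{thm:product}, put $M=K\times S^j$, and fix a homotopy equivalence $f\colon M\to M$. Let $p\colon M\to K$ and $q\colon M\to S^j$ be the projections, and let $i\colon S^j\to M$ be the inclusion of a fibre of $p$.

\begin{lemma}\label{lem:degree}
The map $q\circ f\circ i\colon S^j\to S^j$ has degree $\pm1$.
\end{lemma}

\begin{proof}
We use integral cohomology. Let $u\in H^j(M)$ be the pullback under $q$ of a generator of $H^j(S^j)$, so that $H^*(M)=H^*(K)\oplus H^*(K)u$. It suffices to show that $f^*$ maps the subgroup $H^j(K)=\ker(i^*\colon H^j(M)\to H^j(S^j))$ onto itself. Indeed, $f^*$ then induces an automorphism of the quotient $\Z u$, so $i^*f^*u=\pm i^*u$.

If $\dim K<j$, this subgroup is zero. If $b_2(K)>b_{j+2}(K)$, we claim that
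\[
H^j(K)=\{x\in H^j(M)\mid yx=0\text{ for some $y\in H^2(M)$ of infinite order}\},
\]
a set which every graded ring automorphism maps onto itself. Note that $H^2(M)=H^2(K)$, because $j\ge3$. If $x\in H^j(K)$, then multiplication by $x$ is a homomorphism $H^2(K)\to H^{j+2}(K)$, so its kernel has positive rank. If instead $x=a+\lambda u$ with $a\in H^j(K)$ and $\lambda\ne0$, then $yx=ya+(\lambda y)u$ is nonzero whenever $y$ has infinite order. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Define
\[
h:=(p,\,q\circ f)\colon M\to K\times S^j.
\]
This is a map over $K$, and it is a homotopy equivalence on a fibre by Lemma~\ref{lem:degree}. Since $\Wh(S^j)=0$, Lemma~\ref{lem:fibre} shows that $h$ is a simple homotopy equivalence.

Let $h'$ be a homotopy inverse of $h$. Then $q\circ f\circ h'=q\circ h\circ h'\simeq q$. So $f\circ h'$ is homotopic to
\[
g:=(p\circ f\circ h',\,q)\colon M\to K\times S^j,
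\]
which is therefore both a homotopy equivalence and a map over $S^j$. The isomorphisms induced by $g$ on homotopy groups satisfy $q_*g_*=q_*$, so they restrict to isomorphisms on the kernels of $q_*$. These kernels are the homotopy groups of a fibre $K\times\{b\}$. Hence $g_b\colon K\to K$ is a homotopy equivalence by Whitehead's theorem. Since $\chi(S^j)=0$, Lemma~\ref{lem:fibre}, now with base $S^j$ and fibre $K$, shows that $g$ is simple. Thus $f\simeq g\circ h$ is simple.
\end{proof}

\section{Application to $h$-cobordisms}\label{s:application}

We first recall the standard construction of manifolds with a given fundamental group.

\begin{lemma}\label{lem:realise}
Let $k\ge4$, let $G$ be finitely presented and let $w\colon G\to\{\pm1\}$ be a homomorphism. There is a $k$-manifold $K$ with fundamental group $G$, orientation character $w$ and $b_2(K)\ge2$.
\end{lemma}

\begin{proof}
Choose a finite presentation of $G$. For each generator $\gamma$ take a linear $S^{k-1}$-bundle over $S^1$, orientable exactly when $w(\gamma)=1$, and form the connected sum of these bundles. Its fundamental group is free on the generators. Represent the relators by disjoint embedded circles. They preserve orientation, so their normal bundles are trivial. Since $k\ge4$, surgery on these circles gives a manifold with fundamental group $G$ and orientation character $w$. Finally, take the connected sum with two copies of $S^2\times S^{k-2}$.
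\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\I_n(G,w)=0$, then by \eqref{eq:ends} every $h$-cobordism between $n$-manifolds with fundamental group $G$ and orientation character $w$ induces a simple homotopy equivalence. Thus (a) implies (b).

For the converse, choose $k\in\{4,5\}$ so that $j:=n-k$ is odd. Then $j\ge3$, because $n\ge7$. Let $K$ be a triangulated $k$-manifold as in Lemma~\ref{lem:realise}. The $n$-manifold $M:=K\times S^j$ has fundamental group $G$ and orientation character $w$. As $j+2\ge k$, we have $b_{j+2}(K)\le1<b_2(K)$. By Theorem~\ref{thm:product}, every homotopy automorphism of $M$ is simple.

Assuming (b), choose $x\in\Wh(G)$ with $x-(-1)^n\ol{x}\ne0$. Proposition~\ref{prop:hcob}(b) and \eqref{eq:ends} give an $h$-cobordism $(W;M,N)$ with $\tau(e_W)\ne0$. If $s\colon M\to N$ were a simple homotopy equivalence, then $e_W\circ s$ would be a homotopy automorphism of $M$ with
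\[
\tau(e_W\circ s)=\tau(e_W)+(e_W)_*\tau(s)=\tau(e_W)\ne0.
\]
This is impossible, so $M$ and $N$ satisfy (a).
\end{proof}

\begin{remark}
In the range $n=9$ or $n\ge11$ of \cite{NNP24} we have $k<j$. There the condition on $b_2(K)$ and the cup product argument can be omitted, and Lemma~\ref{lem:degree} amounts to the fact that $H^j(M)\cong\Z$.
\end{remark}

\begin{remark}
Like the original theorem, Theorem~\ref{thm:main} also holds for PL and topological manifolds. The smooth examples serve in those categories, by the topological invariance of torsion. The implication from (a) to (b) uses only the duality formula of Proposition~\ref{prop:hcob}(a), which remains valid there; see \cite[Essay III]{KS77} and \cite[Proposition 2.38]{NNP23}.
\end{remark}

\end{document}
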